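\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Short loops and triangular presentations of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plaut and Wilkins stated a quantitative form of Gromov's theorem that the
fundamental group of a space of diameter $D$ has generators of length at most
$2D$ and relations of the form $g_{i}g_{m}=g_{j}$. Their bound for the number
of generators involves the short loops and a covering number at a scale
$\varepsilon$. We show that the statement is false as written, and we give a
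short, self-contained proof of two corrected forms. If the generators may have
length up to $2D+\frac{\varepsilon}{2}$ then their bound holds, and improves
to a polynomial that does not involve $D$. If the length $2D$ is kept then the
number of short loops must be raised to a power proportional to
$D/\varepsilon$. Either form gives their finiteness theorem for fundamental
groups in full. The proof uses only elementary covering space theory.
\end{abstract}

\section{Introduction}

Call a subset $S$ of a group $G$ a \textit{triangular generating set} if $G$
has a presentation with generators $S$ in which every relation reads $ab=c$
with $a,b,c\in S$. Gromov (\cite{G}) showed that the fundamental group of a
compact Riemannian manifold of diameter $D$ has a triangular generating set
whose elements have length at most $2D$. At most $2^{k^{3}}$ groups have a
triangular generating set of size $k$, so any uniform bound for $k$ is a
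finiteness theorem. Under a lower Ricci curvature bound and an upper diameter
bound, Anderson (\cite{An}) obtained such a theorem from a lower bound for the
volume, and Shen-Wei (\cite{ShW}) from a lower bound for the $1$-systole.
Plaut-Wilkins (\cite{PW}) gave a curvature-free statement containing both,
which is the subject of this paper.

Let $X$ be a semilocally simply connected, compact geodesic space of diameter
$D$. The \textit{length} $|g|$ of $g\in\pi_{1}(X,\ast)$ is the infimum of the
lengths of the loops at $\ast$ that represent it. We write $\Gamma(X,L)$ for
the supremum over $\ast\in X$ of $\#\{g\in\pi_{1}(X,\ast):|g|\leq L\}$, and
$C(X,r)$ for the least number of open $r$-balls that cover $X$. The
$1$-\textit{systole} $\sigma$ is the infimum of the lengths of closed geodesics
that are not null-homotopic. The main theorem of Plaut-Wilkins (Theorem 1,
\cite{PW}; we refer throughout to the arXiv version) asserts that for every
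$\varepsilon>0$ and every basepoint there is a triangular generating set of
$k$ elements, each of length at most $2D$, with
\begin{equation}
k\leq\frac{8(D+\varepsilon)}{\varepsilon}\cdot\Gamma(X,\varepsilon)\cdot
C\left(X,\frac{\varepsilon}{4}\right)^{\frac{8(D+\varepsilon)}{\varepsilon}},
\label{pw1}
\end{equation}
and in particular one with
\begin{equation}
k\leq\frac{8(D+\sigma)}{\sigma}\cdot
C\left(X,\frac{\sigma}{4}\right)^{\frac{8(D+\sigma)}{\sigma}}.
\label{pw2}
\end{equation}

We do not prove this assertion as written, because it is false (Theorem
\ref{false}). The bound for the number of generators and the bound for their
length can each be achieved, but not always together. Our main result is the
following.

\begin{theorem}
\label{main}Let $X$ be a semilocally simply connected, compact geodesic space
with any basepoint $\ast$, and let $R\leq D$ be the largest distance from
$\ast$ to a point of $X$. For $\varepsilon>0$ put
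$\Gamma:=\Gamma(X,\varepsilon)$ and $N:=C(X,\frac{\varepsilon}{4})$. Then

\begin{enumerate}
\item $\pi_{1}(X,\ast)$ has a triangular generating set of $k$ elements, each
of length less than $2R+\frac{\varepsilon}{2}$, with
\[
k\leq(N^{2}+1)^{2}\,\Gamma.
\]

\item $\pi_{1}(X,\ast)$ has a triangular generating set of $k$ elements, each
of length at most $2R$, with
\[
k\leq\Gamma\cdot\left[\Gamma\cdot
C\left(X,\frac{\varepsilon}{8}\right)\right]^{\frac{8R}{\varepsilon}}.
\]
\end{enumerate}

If $X$ has $1$-systole $\sigma\in(0,\infty)$ then both parts hold with
$\varepsilon=\sigma$ and with $1$ in place of $\Gamma$.
\end{theorem}

Since $(N^{2}+1)^{2}<8N^{8}$, the bound in the first part is always smaller
than the one in (\ref{pw1}), and its systolic form is smaller than the one in
(\ref{pw2}). In particular the original assertion is true at every basepoint
with $R\leq D-\frac{\varepsilon}{4}$. Covering numbers are uniformly bounded on
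a Gromov-Hausdorff precompact class, and lengths play no role in counting
presentations. So the finiteness theorem of Plaut-Wilkins (Corollary 2,
\cite{PW}) follows unchanged:

\begin{corollary}
Fix $\varepsilon>0$. In a Gromov-Hausdorff precompact class of semilocally
simply connected compact geodesic spaces on which $\Gamma(X,\varepsilon)$ is
bounded, only finitely many fundamental groups occur up to isomorphism.
\end{corollary}

The argument in \cite{PW} passes through discrete homotopy groups, the
discreteness of the homotopy critical spectrum, and a simplicial model of the
space. The proof of Theorem \ref{main} needs none of these. Any connected open
set $U$ in the universal cover that projects onto $X$ determines a triangular
generating set, namely the deck transformations $g$ for which $gU$ meets $U$.
For the first part we build $U$ from $N^{2}+1$ balls of radius
$\frac{\varepsilon}{4}$, and observe that each ordered pair of balls
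contributes at most $\Gamma$ generators. For the second part $U$ is a single
large ball.

The presentation determined by $U$ is due to Macbeath (\cite{M}; see also
Theorem I.8.10, \cite{BH}), and we include the classical covering space proof.
Applying it to a large ball is a known route to Gromov's theorem (see, for
example, Section 2.1, \cite{BCGS}). Bounding a presentation by means of a cover
by small balls is also familiar when there are no short loops: Rudyak-Sabourau
(Lemma 5.1, \cite{RS}) use the nerve of a cover by $\frac{\sigma}{6}$-balls, and
Gelander (\cite{Ge}) uses nerves to present lattices. Our Lemma \ref{chains}
adapts the count of sequences of balls in Theorem 3(2) of \cite{PW}. What we
add is the choice of $U$ in the first part, which makes the dependence on
$\Gamma$ linear, and the proof that a correction is needed:

\begin{theorem}
\label{false}There is a finite $2$-complex with a geodesic metric, a basepoint
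and an $\varepsilon>0$ such that every triangular generating set with elements
of length at most $2D$ violates (\ref{pw1}). The same is true for (\ref{pw2}).
\end{theorem}

There is a corresponding gap at the end of the proof of Theorem 3(3) in
\cite{PW}, where $r$ successive choices, each among $M$ possibilities, are
counted as $rM$ rather than $M^{r}$. Example \ref{theta} shows that an exponent
proportional to $D/\varepsilon$ on $\Gamma$, as in the second part of Theorem
\ref{main}, cannot be avoided. The proof of Theorem \ref{main} occupies
Sections 2 and 3. Section 4 is independent of them and is needed only for
Theorem \ref{false}.

\section{Basic Covering Space Tools}

Let $\widetilde{X}$ be the universal cover of $X$ with the lifted length
metric, and fix $o\in\widetilde{X}$ over $\ast$. The group
$G:=\pi_{1}(X,\ast)$ acts freely on $\widetilde{X}$ by isometries, paths lift
to paths of the same length, and $|g|=d(o,go)$. Open balls in $\widetilde{X}$
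are path connected, and each projects onto the ball of the same radius in $X$.

\begin{lemma}[Macbeath]
\label{mac}If $U\subset\widetilde{X}$ is open, connected, and projects onto
$X$, then $S:=\{g\in G:U\cap gU\neq\emptyset\}$ is a triangular generating set
of $G$.
\end{lemma}

\begin{proof}
Let $\widehat{G}$ have a generator $\hat{s}$ for each $s\in S$ and a relation
$\hat{a}\hat{b}=\hat{c}$ whenever $ab=c$ in $G$. We must show that the natural
map $\pi:\widehat{G}\rightarrow G$ is bijective. If $gU$ meets $g^{\prime}U$
then $g^{-1}g^{\prime}\in S$. Hence the open sets $\bigcup_{g\in A}gU$, for $A$
a left coset of $\pi(\widehat{G})$, partition the connected space
$\widetilde{X}$. So $\pi$ is onto.

Give $\widehat{G}$ the discrete topology, and in $\widehat{G}\times U$ declare
$(\gamma,sx)\sim(\gamma\hat{s},x)$ whenever $x$ and $sx$ both lie in $U$. This
is an equivalence relation: we have $\hat{1}=1$ and
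$\widehat{s^{-1}}=\hat{s}^{-1}$, and if $x,bx,abx\in U$ then $a,b,ab\in S$ and
$\hat{a}\hat{b}=\widehat{ab}$. Let $W$ be the quotient and $U_{\gamma}$ the
image of $\{\gamma\}\times U$. Each $U_{\gamma}$ is open and connected and
meets every $U_{\gamma\hat{s}}$, so $W$ is connected.

The map $f:W\rightarrow\widetilde{X}$ given by $f(\gamma,x):=\pi(\gamma)x$
takes $U_{\gamma}$ homeomorphically onto $\pi(\gamma)U$. If $\pi(\gamma)y=gx$
with $x,y\in U$, then $y=sx$ for $s:=\pi(\gamma)^{-1}g$, and
$(\gamma,y)\sim(\gamma\hat{s},x)$. Therefore $f^{-1}(gU)$ is the union of the
$U_{\gamma}$ with $\pi(\gamma)=g$. These sets are disjoint, since an
identification between two of them must have $s=1$. So $f$ is a connected
covering with $\#\ker\pi$ sheets. As $\widetilde{X}$ is simply connected,
$\ker\pi$ is trivial.
\end{proof}

In this section and the next, the only property of $\Gamma$ that we use is
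\begin{equation}
\#\{g\in G:d(y,gy)<\varepsilon\}\leq\Gamma\quad\text{for all }
y\in\widetilde{X}.  \label{short}
\end{equation}

\begin{lemma}
\label{pair}For any $x,y\in\widetilde{X}$, at most $\Gamma$ elements $g\in G$
satisfy $d(x,gy)<\frac{\varepsilon}{2}$.
\end{lemma}

\begin{proof}
Fix one such element $h$. Any such $g$ has
$d(y,h^{-1}gy)=d(hy,gy)<\varepsilon$, and (\ref{short}) applies.
\end{proof}

\begin{lemma}
\label{chains}For any integer $r\geq1$, at most
$\Gamma\cdot[\Gamma\cdot C(X,\frac{\varepsilon}{8})]^{r-1}$ elements $g\in G$
satisfy $|g|<\frac{r\varepsilon}{4}$.
\end{lemma}

\begin{proof}
Let $V\subset\widetilde{X}$ be the preimage of the centers of a smallest cover
of $X$ by $\frac{\varepsilon}{8}$-balls; it consists of
$C(X,\frac{\varepsilon}{8})$ orbits. Cut a path from $o$ to $go$ into $r$
pieces shorter than $\frac{\varepsilon}{4}$, and replace each interior cut
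point by a point of $V$ at distance less than $\frac{\varepsilon}{8}$. This
gives points $o=v_{0},v_{1},\dots,v_{r}=go$ with
$d(v_{j-1},v_{j})<\frac{\varepsilon}{2}$. By Lemma \ref{pair}, once $v_{j-1}$ is
known there are at most $\Gamma$ possibilities for $v_{j}$ in each orbit. The
last point lies in the orbit of $o$ and determines $g$.
\end{proof}

All sufficiently short loops in $X$ are null-homotopic, so (\ref{short}) holds
with $\Gamma=1$ for small $\varepsilon$. Lemma \ref{chains} therefore also
shows that $\Gamma(X,L)$ is finite for every $L$.

\section{Connected Unions of Balls}

\begin{proof}[Proof of Theorem \protect\ref{main}]
Cover $X$ by balls $B(w_{i},\frac{\varepsilon}{4})$, $1\leq i\leq N$. Since $X$
is connected, any two points are linked by a sequence of at most $N$ of these
balls, each meeting the next. Hence $D<\frac{N\varepsilon}{2}$. For each $i$,
lift a geodesic from $\ast$ to $w_{i}$ to a path starting at $o$, and cut the
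lift into $N$ pieces of equal length. Let $F$ be the set of endpoints of all
the pieces, so $\#F\leq N^{2}+1$, and put
\[
U:=\bigcup_{x\in F}B\left(x,\frac{\varepsilon}{4}\right).
\]
The pieces are shorter than $\frac{\varepsilon}{2}$, so $U$ is connected. It
projects onto $X$ because $F$ contains a lift of every $w_{i}$. Let $S$ be the
triangular generating set of Lemma \ref{mac}. If $g\in S$ then
$d(x,gy)<\frac{\varepsilon}{2}$ for some $x,y\in F$. Therefore
$\#S\leq(N^{2}+1)^{2}\Gamma$ by Lemma \ref{pair}, and
\[
|g|\leq d(o,x)+d(x,gy)+d(gy,go)<2R+\frac{\varepsilon}{2}.
\]
This proves the first part.

For the second part let $r:=\lfloor\frac{8R}{\varepsilon}\rfloor+1$, so that
$\frac{r\varepsilon}{4}>2R$. By Lemma \ref{chains} only finitely many elements
are shorter than $\frac{r\varepsilon}{4}$, so for some $\delta>0$ no element
has length in $(2R,2R+2\delta)$. Apply Lemma \ref{mac} to $U:=B(o,R+\delta)$.
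The resulting generators are shorter than $2R+2\delta$, hence have length at
most $2R$, and Lemma \ref{chains} bounds their number.

Finally, if $X$ is not simply connected then Ascoli's Theorem provides a
shortest loop that is not null-homotopic, and this loop is a closed geodesic.
So every loop shorter than $\sigma$ is null-homotopic. That is, (\ref{short})
holds with $\varepsilon=\sigma$ and $\Gamma=1$.
\end{proof}

\section{Lanes and Odd Cycles}

We start from a space in which two points are joined by $n$ mutually
non-homotopic geodesics, and attach a projective plane. The metric is arranged
so that the short loops that cross the projective plane are indexed by the
edges of an odd cycle of length $n$. (This cycle joins nearly antipodal points
of a circle, as in the well-known Borsuk graphs.) Triangular relations can then
produce an element of order two only by using the whole cycle.

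Let $Y$ be a finite complex with a geodesic metric and $\Gamma(Y,1)=1$. Suppose
that $p,q\in Y$, at distance $L\geq1$, are joined by geodesics
$P_{i}:[0,L]\rightarrow Y$, $i\in\mathbb{Z}/n$, no two of which are path
homotopic, and that $n$ is odd. Suppose also that $\rho$ and $w$ satisfy
\[
\rho\geq\operatorname{diam}Y,\qquad3\eta\leq w\leq\frac{1}{10},\qquad
\text{where }\eta:=\frac{\rho}{n}.
\]
Put $\ell:=L+\rho-w+\eta$, so $\rho\leq\ell\leq2\rho$. Put
$\theta_{i}:=i(\rho+\eta)\in\mathbb{R}/2\rho\mathbb{Z}$. Since $\frac{n+1}{2}$
is an integer prime to $n$, the $\theta_{i}$ are the $n$ distinct multiples of
$2\eta$. We form $X$ by attaching the following pieces to $Y$.

\begin{enumerate}
\item A projective plane $Z$. Take the cylinder
$(\mathbb{R}/2\rho\mathbb{Z})\times[0,\rho]$ with coordinates $(\theta,s)$ and
length element $|d\theta|+|ds|$. Collapse the circle $s=0$ to $q$, and identify
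$(\theta,\rho)$ with $(\theta+\rho,\rho)$. We denote the image of the circle
$s=\rho$ by $E$, and call the segments of constant $\theta$ meridians.

\item For each $i$, a \textit{lane} $T_{i}$. Take the rectangle
$[0,L]\times[0,w]$ with coordinates $(t,s)$ and length element $|dt|+|ds|$.
Collapse the side $t=0$ to $p$, identify $(t,0)$ with $P_{i}(t)$, and identify
$(L,s)$ with $(\theta_{i},s)\in Z$.

\item A \textit{tail}, which is a segment of length $\ell$ attached at $p$. Its
free end is the basepoint $\ast$.
\end{enumerate}

With the induced length metric, $X$ is a compact geodesic space. Each lane has
a free side $s=w$, so $X$ deformation retracts to $Y\vee Z$. In particular $X$
is semilocally simply connected and
\[
\pi_{1}(X,p)=H\ast\langle z\mid z^{2}\rangle,\qquad H:=\pi_{1}(Y,p),
\]
where $z$ is the generator of $\pi_{1}(Z,q)$ moved to $p$ along $P_{0}$. The
elements $h_{i}:=[P_{i}\ast\overline{P_{0}}]$ of $H$ are distinct. We put
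$z_{ij}:=h_{i}zh_{j}^{-1}$.

\begin{lemma}
\label{size}The space $X$ has the following properties.

\begin{enumerate}
\item Its diameter $D$ is at most $2\ell\leq4\rho$.

\item If $r\geq\frac{1}{2}$ then $C(X,r)\leq C(Y,r-w)+c(\rho)$, where $c(\rho)$
depends only on $\rho$.

\item If $(1+w)\varepsilon<\rho$ then
$\Gamma(X,\varepsilon)\leq\Gamma(Y,(1+w)\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of a lane is within $L$ of $p$, and every point of $Z$ is within
$\rho-w+\eta$ of a lane. So all of $X$ is within $\ell$ of $p$, which gives the
first part. For the second, the lanes lie within $w$ of $Y$, while $Z$ and the
tail are covered by a number of $\frac{1}{2}$-balls depending only on $\rho$.

For the third, retract $X$ onto $Y\vee Z$ by sending the tail to $p$, and
$(t,s)\in T_{i}$ to the point at arclength $t+\frac{st}{L}$ along $P_{i}$
followed by the meridian $\theta_{i}$. This map is a $(1+w)$-Lipschitz homotopy
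equivalence, so it remains to consider loops in $Y\vee Z$ shorter than $\rho$.
If such a loop meets $E$ then it stays in the M\"{o}bius band
$Z\setminus\{q\}$. There $\theta\bmod\rho$ is a homotopy equivalence onto a
circle of length $\rho$ that does not increase lengths, so the loop is
null-homotopic. The other loops lie in $(Y\vee Z)\setminus E$, where collapsing
$Z\setminus E$ to $q$ is a homotopy equivalence onto $Y$ that does not increase
lengths.
\end{proof}

\begin{lemma}
\label{list}If $g\in\pi_{1}(X,p)$ and $|g|\leq2\ell$, then either $g\in H$ or
$g=z_{ij}$ with $j=i\pm1$.
\end{lemma}

\begin{proof}
Represent $g$ by a loop $c$ shorter than $2\ell+\eta$ that does not enter the
tail. If $c$ misses $E$ then $g\in H$. Otherwise let $c^{\prime}$ be a subloop
that meets $E$ and visits $p$ only at its ends. Away from $p$ and the tail,
define continuous functions $u$ and $v$ by
\[
(u,v):=
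\begin{cases}
(\min\{d_{Y}(p,\cdot),L\},\ 0) & \text{on }Y,\\
(t,\ s) & \text{on }T_{i},\\
(L+\max\{s-w,0\},\ \min\{s,w\}) & \text{on }Z.
\end{cases}
\]
The length element is at least $|du|+|dv|$. Off $Y$ it equals
$|du|+|dv|+|d\theta|$, where we put $\theta:=\theta_{i}$ on $T_{i}$. Since $u$
tends to $0$ at $p$ and equals $\ell-\eta$ on $E$, its variation along
$c^{\prime}$ is at least $2\ell-2\eta$. Less than $3\eta\leq w$ of the length
of $c$ is left over, and this has three consequences. First, the parts of $c$
before and after $c^{\prime}$ are loops shorter than $w$. They are
null-homotopic by Lemma \ref{size}(3), so $g=[c^{\prime}]$. Second, $v$ equals
$w$ on $E$ and so stays positive along $c^{\prime}$; that is, $c^{\prime}$
meets $Y$ only at its ends. Third, the variation of $\theta$ along $c^{\prime}$
is less than $3\eta$.

Thus $c^{\prime}$ runs in one lane $T_{i}$ until it first meets $Z$, and in one
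lane $T_{j}$ after it last meets $Z$. Push the part in between into
$Z\setminus\{q\}$ by sliding $t$ to $L$ in each lane, which does not change
$\theta$, and call the resulting path $b$. Then
$g=[P_{i}\ast\lambda\ast\overline{P_{j}}]$, where $\lambda$ is the loop at $q$
formed by $b$ and parts of the meridians $\theta_{i}$ and $\theta_{j}$. If
$\lambda$ is null-homotopic in $Z$ then $g\in H$. If not, then $g=z_{ij}$, and
lifting $b$ to the double cover of $Z$ shows that the total change of $\theta$
along $b$ is congruent to $\theta_{j}-\theta_{i}+\rho$ modulo $2\rho$. This
change is an odd multiple of $\eta$ of absolute value less than $3\eta$, so it
is $\pm\eta$. Hence $\theta_{j}-\theta_{i}=\pm(\rho+\eta)$ in
$\mathbb{R}/2\rho\mathbb{Z}$, and $j=i\pm1$.
\end{proof}

\begin{proposition}
\label{lower}Every triangular generating set of $\pi_{1}(X,\ast)$ whose
elements have length at most $2D$ has at least $n$ elements.
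\end{proposition}

\begin{proof}
Moving the basepoint along the tail to $p$ shortens each non-trivial element by
$2\ell$, and $2D\leq4\ell$. So by Lemma \ref{list} we obtain a triangular
generating set $S$ of $\pi_{1}(X,p)$ consisting of elements of $H$ and elements
$z_{ij}$, where $\{i,j\}$ is an edge of the cycle $\mathbb{Z}/n$. Suppose that
$\#S<n$. Then some edge is not used. The remaining edges form a path, so there
is a function $\chi:\mathbb{Z}/n\rightarrow\{1,-1\}$ with $\chi(j)=-\chi(i)$
whenever $z_{ij}\in S$. Define $\varphi:S\rightarrow\mathbb{Z}$ to be $0$ on
$S\cap H$, and put
\[
\varphi(z_{ij}):=\chi(i)=-\chi(j).
\]
By the normal form in a free product, $z_{ij}$ determines $(i,j)$, and every
relation $ab=c$ in $S$ either lies in $H$ or has one of the forms
\[
hz_{ij}=z_{i^{\prime}j},\qquad z_{ij}h=z_{ij^{\prime}},\qquad
z_{ij}z_{ji^{\prime}}=h\qquad(h\in H).
\]
In each case $\varphi(a)+\varphi(b)=\varphi(c)$, so $\varphi$ extends to a
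homomorphism $\pi_{1}(X,p)\rightarrow\mathbb{Z}$. Modulo $2$ it agrees on $S$,
hence everywhere, with the homomorphism to $\mathbb{Z}/2$ that kills $H$ and
sends $z$ to $1$. So $\varphi(z)$ is odd, contradicting $z^{2}=1$.
\end{proof}

The next two examples prove Theorem \ref{false}.

\begin{example}
\label{theta}Fix an integer $L\geq7$ and let $M$ be large and odd. Let $Y$ be
the graph with vertices $p=y_{0},y_{1},\dots,y_{L}=q$ in which consecutive
vertices are joined by $M$ edges of length $1$. There are $n:=M^{L}$ mutually
non-homotopic geodesics from $p$ to $q$. Construct $X$ with $\rho:=L$ and
$w:=\frac{1}{10}$, and take $\varepsilon:=5$.

Every point of $Y$ is within $\frac{1}{2}$ of a vertex. Moving the basepoint to
that vertex turns a class of length at most $5.5$ into the class of an edge
loop with at most $6$ edges. Lemma \ref{size} therefore gives
\[
D\leq4L,\qquad C\left(X,\frac{\varepsilon}{4}\right)\leq
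C\left(X,\frac{\varepsilon}{8}\right)\leq L+1+c(L),\qquad
\Gamma(X,\varepsilon)\leq(2M+1)^{6}.
\]
As $M\rightarrow\infty$ the right side of (\ref{pw1}) is $O(M^{6})$, while
Proposition \ref{lower} requires $k\geq M^{L}\geq M^{7}$. So (\ref{pw1}) fails.
More generally, a bound $k=O(\Gamma^{a})$ for these spaces forces
$a\geq\frac{L}{6}>\frac{D}{5\varepsilon}$. Hence the exponent of $\Gamma$ in the
second part of Theorem \ref{main} is optimal up to a constant factor.
\end{example}

\begin{example}
\label{comb}Let $m$ be large and $\tau:=\frac{1}{m}$. Let $K$ be the graph made
of $m$ four-cycles in a row, joined at opposite corners, with all edges of
length $2+\tau$. It has $3m+1$ vertices, and its extreme corners $p,q$ are
joined by $2^{m}$ paths $\alpha$ having $2m$ edges. Let $A$ be a star with one
leg of length $3$ for each $\alpha$, ending at a tip $a_{\alpha}$. Give
$K\times A$ the sum metric, and for each vertex $x$ of $K$ collapse
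$\{x\}\times A$ to a point, still called a vertex. Then, for each $\alpha$ and
each interior vertex $x$ of $\alpha$, fold together the two unit segments of
$\alpha\times\{a_{\alpha}\}$ that start at $x$. Call the result $Y$. The
collapses and folds are homotopy equivalences, so $Y\simeq K$.

Consider a path in $Y$ that is shorter than $6$ and has no vertex in its
interior. Its $A$-coordinate visits at most one tip $a_{\alpha}$ (if none,
choose any $\alpha$). Sliding this coordinate to $a_{\alpha}$ homotopes the
path into the image of $K\times\{a_{\alpha}\}$ without lengthening it. With the
vertices removed, that image is a disjoint union of open edges and one tree.
The tree has one end at each vertex of $\alpha$, and ends that are $j$ edges
apart in $\alpha$ are at distance $2+j\tau$ in the tree. So if our path is a
loop then it is null-homotopic. If it joins distinct vertices then, for some
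$j\geq1$, it is homotopic to a path of $j$ edges in $K$ and has length at least
$2+j\tau$.

Now cut any path shorter than $6$ at its visits to the vertices. A loop that is
not null-homotopic has at least two pieces joining distinct vertices, with
$\sum j\geq4$, so its length is at least $4+4\tau$. A path from $p$ to $q$ has
$\sum j\geq2m$, so its length is at least $2+2m\tau=4$. Each of the $2^{m}$
trees contains a path from $p$ to $q$ of length exactly $4$, homotopic to the
corresponding $\alpha$. Every vertex is within $4$ of $p$ and every point is
within $1+\frac{\tau}{2}$ of a vertex, so $\operatorname{diam}Y\leq11$.

Construct $X$ from $n:=2^{m}-1$ of these geodesics, with $\rho:=11$ and
$w:=\frac{\tau}{10}$. By Lemma \ref{size}(3) its $1$-systole satisfies
\[
\frac{\sigma}{4}\geq\frac{1+\tau}{1+w}>1+\frac{\tau}{2}+w.
\]
The other parts of that lemma give $C(X,\frac{\sigma}{4})\leq3m+1+c(11)$ and
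$D\leq44$. So the right side of (\ref{pw2}) is at most $96(3m+1+c(11))^{96}$,
while Proposition \ref{lower} requires $k\geq2^{m}-1$. Thus (\ref{pw2}) fails
for large $m$.
\end{example}

\end{document}
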